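\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Riesz transforms of magnetic Schr\"odinger operators]{A short proof of Riesz transform estimates on $L^p$ spaces for magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Ali proved that the Riesz transforms of $(\frac1i\nabla-\ba)^2+V$ are bounded on $L^p(\R^n)$ for $1<p<q^*+\epsilon$ when $V$ is a reverse H\"older weight of exponent $q$ whose averages control the magnetic field and its gradient. We give a short proof, which compares a function on each cube with the solution of the homogeneous equation having the same boundary values. It uses no reverse Riesz inequality and no Fefferman--Phong inequality, and it shows that the hypothesis on the gradient of the field can be dropped.
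\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge2$, $\ba\in L^2_{loc}(\R^n,\R^n)$ and $0\le V\in L^1_{loc}(\R^n)$. We study the magnetic Schr\"odinger operator
\[
H=H(\ba,V)=\sum_{j=1}^nL_j^2+V,\qquad L_j=\frac1i\partial_j-a_j .
\]
Its magnetic field is the matrix $B$ of distributions $b_{jk}=\partial_ka_j-\partial_ja_k$. With $L=(L_1,\dots,L_n)$, the operator $H$ is defined by the closed form
\[
\cQ(u,v)=\int_{\R^n}Lu\cdot\overline{Lv}+Vu\bar v,\qquad
\cV=\{u\in L^2\,;\ Lu\in L^2,\ V^{1/2}u\in L^2\}.
\]
It is self-adjoint and injective, $\cV$ is the domain of $H^{1/2}$, and
\begin{equation}\label{eq:form}
\cQ(u,v)=\langle H^{1/2}u,H^{1/2}v\rangle,\qquad u,v\in\cV .
\end{equation}
The Riesz transform $LH^{-1/2}$ therefore extends from the range of $H^{1/2}$ to a contraction on $L^2$. The question is for which $p$ it is bounded on $L^p$.

For $p\le2$ no further hypothesis is needed. This is due to Sikora \cite{Sik} and to Duong, Ouhabaz and Yan \cite{DOY}; see \cite{ALLOR,Ou} for recent work in this range. For $p>2$ and $\ba=0$, Shen \cite{Sh1} obtained bounds for reverse H\"older potentials, and Auscher and Ben Ali \cite{AB} extended them. Ben Ali then treated magnetic operators, first under a reverse H\"older condition involving the field \cite{Be1}, and then, in \cite{Be2}, for fields controlled by $V$. Our purpose is to simplify the proof of the main result of the latter paper.

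\begin{deff}
Let $1<q\le\infty$. A function $V\in L^q_{loc}(\R^n)$, positive almost everywhere, belongs to $RH_q$ if $\|V\|_{q,Q}\le C\fint_QV$ for all cubes $Q$, with $C$ independent of $Q$.
\end{deff}

\noindent\textit{Notation.} We write $\fint_Q$ for the average over $Q$ and $\|f\|_{p,Q}=(\fint_Q|f|^p)^{1/p}$, with the usual meaning for $p=\infty$. Suprema of functions are essential suprema. Cubes are open, $R$ is always the sidelength of $Q$, and $\lambda Q$ is the concentric cube of sidelength $\lambda R$. The uncentered maximal operator over cubes is $M$. Finally, $q^*=nq/(n-q)$ if $q<n$, and $q^*=\infty$ if $q\ge n$.

\medskip
Here is the theorem.

\begin{theo}\label{th:main}
Let $\ba\in L^2_{loc}(\R^n,\R^n)$ and $V\in RH_q$, $1<q\le\infty$. Suppose that $B$ is a locally bounded function and that, for some $C_0$ and all cubes $Q$,
\begin{equation}\label{eq:B}
\sup_Q|B|\le C_0\fint_QV .
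\end{equation}
Then there is $\epsilon>0$ such that, for $1<p<q^*+\epsilon$,
\begin{equation}\label{eq:Lp}
\|LH^{-1/2}f\|_p\le C_p\|f\|_p,\qquad f\in L^2\cap L^p .
\end{equation}
Moreover, for $\alpha>0$ and $f\in C_0^\infty(\R^n)$,
\begin{equation}\label{eq:weak}
|\{x\in\R^n\,;\ |Lf(x)|>\alpha\}|\le\frac{C_1}\alpha\|H^{1/2}f\|_1 .
\end{equation}
\end{theo}

\begin{rem}
\begin{enumerate}
\item This is Theorem 1.2 of \cite{Be2} without its second hypothesis, $\sup_Q|\nabla B|\le C(\fint_QV)^{3/2}$.
\item The content of the theorem is the range $p>2$. As in \cite{Be2}, the range $p\le2$ and \eqref{eq:weak} are taken from \cite{Sik,DOY}. No result of \cite{Sh1,AB,Be1,Be2} is used.
\end{enumerate}
\end{rem}

The proof in \cite{Be2} follows the scheme of \cite{Sh2,AB}. A Calder\'on--Zygmund decomposition with a separate gauge on each Whitney cube gives a reverse inequality for $H^{1/2}$. By duality, this reduces the problem to $LH^{-1}L^\star$ and $LH^{-1}V^{1/2}$. These operators are handled by local estimates for solutions, which rest on an improved Fefferman--Phong inequality, Morrey's embedding and an iteration, and which differ according to the size of $q$. Our argument has two steps.

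\smallskip
1) On any cube, a function $u\in\cV$ differs from a solution of $Hv=0$ by a function whose energy is controlled by the maximal function of $|H^{1/2}u|^2$. The reason is that $H^{1/2}w$ decays like $|x|^{-n-1}$ away from the support of $w$. This takes the place of the reverse inequality and of the auxiliary operators.

\smallskip
2) If $Hv=0$, then $Lv$ satisfies a reverse H\"older inequality. In a divergence-free gauge this is a single application of the interior estimate for the Laplacian, and Kato's inequality controls the lower order terms.

\smallskip
The two steps are joined by the good-$\lambda$ theorem of \cite{AM}, which also underlies the boundedness criterion used in \cite{Be2}.

Several of these ideas are known. Comparison with solutions on each cube is the method of Caffarelli and Peral \cite{CP}. The link between Riesz transforms and reverse H\"older inequalities for solutions was developed by Shen \cite{Sh2}, Auscher and Coulhon \cite{AC}, and Coulhon, Jiang, Koskela and Sikora \cite{CJKS}; harmonic replacement is used in this context by Bernicot and Frey \cite{BF}. The decay of $H^{1/2}w$ is the usual tail estimate for fractional powers. The weighted mean value inequality in the proof of Lemma \ref{lem:sup} comes from \cite[Section 5]{AB}, where it is credited to Buckley. Local gauges adapted to $B$ appear in \cite{I,Be2}. Our contribution is the direct comparison in Proposition \ref{pro:approx} and the short proof of Proposition \ref{pro:RH}.

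Section \ref{sec:prel} collects the classical tools and constructs the gauge. Sections \ref{sec:approx} and \ref{sec:weak} contain the two steps, and Section \ref{sec:proof} concludes.

\section{Preliminaries}\label{sec:prel}

We need three standard facts about a weight $V\in RH_q$ (see \cite[Chapter V]{St}). The measure $V\,dx$ is doubling. If $q<\infty$, then $V\in RH_{q_1}$ for some $q_1>q$. Finally, $V$ is an $A_t$ weight for some $1<t<\infty$, that is,
\begin{equation}\label{eq:At}
\Big(\fint_QV\Big)\Big(\fint_QV^{-1/(t-1)}\Big)^{t-1}\le C\qquad\text{for all cubes }Q.
\end{equation}

The next statement is the unweighted case of \cite[Theorem 3.1]{AM}.

\begin{theo}\label{th:goodlambda}
Let $1<\rho<\sigma<\infty$ and $A\ge1$. Let $F,G\ge0$ be measurable, with $F\in L^1(\R^n)$. Suppose that for each cube $Q$ there are functions $F_Q,G_Q\ge0$ such that $F\le F_Q+G_Q$ almost everywhere on $Q$ and, for all $x,y\in Q$,
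\[
\fint_QG_Q\le G(x),\qquad \|F_Q\|_{\sigma,Q}\le A\big(MF(x)+G(y)\big).
\]
Then $\|F\|_\rho\le C(n,\rho,\sigma,A)\|G\|_\rho$.
\end{theo}

The following results hold for all $\ba\in L^2_{loc}$ and $0\le V\in L^1_{loc}$. If $u\in\cV$, then $\nabla u=i(Lu+\ba u)\in L^1_{loc}$, $|u|\in W^{1,2}(\R^n)$, and
\begin{equation}\label{eq:dia}
\big|\nabla|u|\big|\le|Lu|
\end{equation}
(the diamagnetic inequality, \cite[Theorem 7.21]{LL}). By \cite{Si}, $C_0^\infty(\R^n)$ is a core for $\cQ$ and
\begin{equation}\label{eq:dom}
|e^{-tH}f|\le e^{t\Delta}|f|,\qquad f\in L^2,\ t>0.
\end{equation}

\begin{theo}[\cite{Sik}; see also \cite{DOY}]\label{th:small}
The operator $LH^{-1/2}$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\le2$.
\end{theo}

\subsection*{Estimates for the Laplacian}
If $0\le w\in W^{1,2}(2Q)$ is subharmonic, then for every $\theta>0$ (see \cite[Theorem 4.1]{HL})
\begin{equation}\label{eq:mvi}
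\sup_Qw\le C(n,\theta)\Big(\fint_{2Q}w^\theta\Big)^{1/\theta}.
\end{equation}
We also recall the interior gradient estimate. Below, $\Gamma$ is the fundamental solution of $\Delta$.

\begin{lemm}\label{lem:lap}
Let $2<s<\infty$ and $\frac1r=\frac1s+\frac1n$, so that $1<r<n$. Let $z\in W^{1,2}(2Q)$ satisfy $\Delta z=\dv\bX+g$ in $2Q$, with $\bX\in L^s(2Q)$ and $g\in L^r(2Q)$. Then
\[
\|\nabla z\|_{s,Q}\le C\big(\|\nabla z\|_{2,2Q}+\|\bX\|_{s,2Q}+R\|g\|_{r,2Q}\big).
\]
\end{lemm}

\begin{proof}
Rescale to $R=1$, extend $\bX$ and $g$ by zero, and let $z_1=\Gamma*(\dv\bX+g)$. The Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities give $\|\nabla z_1\|_s\le C(\|\bX\|_s+\|g\|_r)$. Since $z-z_1$ is harmonic in $2Q$, we have $\sup_Q|\nabla(z-z_1)|\le C\|\nabla(z-z_1)\|_{2,2Q}$. The lemma follows.
\end{proof}

\subsection*{A divergence-free gauge}

\begin{lemm}\label{lem:gauge}
Suppose that $B$ is bounded on $2Q$. There is a real function $\phi\in W^{1,2}(Q)$ such that $\bh=\ba-\nabla\phi$ satisfies $\dv\bh=0$ in $Q$ and
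\[
\|\bh\|_{p,Q}\le C(n,p)\,R\sup_{2Q}|B|,\qquad 1<p<\infty .
\]
\end{lemm}

\begin{proof}
Let $Q$ be centered at $0$. If $\ba$ is smooth and $\phi_0(x)=\int_0^1x\cdot\ba(tx)\,dt$, then
\[
a_j(x)-\partial_j\phi_0(x)=\sum_kx_k\int_0^1t\,b_{jk}(tx)\,dt ,
\]
so that
\begin{equation}\label{eq:poincare}
|\ba-\nabla\phi_0|\le CR\sup_{2Q}|B|\quad\text{on }Q.
\end{equation}
In general, apply this to mollifications of $\ba$, whose fields are bounded on $Q$ by $\sup_{2Q}|B|$. After subtracting their means, the resulting functions are bounded in $W^{1,2}(Q)$, and a weak limit $\phi_0$ satisfies \eqref{eq:poincare}.

Now put $\bh_0=\mathbf 1_Q(\ba-\nabla\phi_0)$ and $\phi_1=\Gamma*\dv\bh_0$. Then $\dv(\bh_0-\nabla\phi_1)=0$, and $\|\nabla\phi_1\|_p\le C\|\bh_0\|_p$ by the Calder\'on--Zygmund inequality. Take $\phi=\phi_0+\phi_1$.
\end{proof}

\section{Approximation by weak solutions}\label{sec:approx}

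Let $\cV_Q$ be the space of those $w\in\cV$ which vanish almost everywhere outside $Q$. Poincar\'e's inequality for $|w|$ and \eqref{eq:dia} give
\begin{equation}\label{eq:fried}
\|w\|_2\le CR\|Lw\|_2,\qquad w\in\cV_Q .
\end{equation}
Hence $\cV_Q$ is a Hilbert space with inner product $\cQ$. We call $v\in\cV$ a \emph{weak solution in $Q$} if $\cQ(v,\psi)=0$ for all $\psi\in\cV_Q$. It is then a weak solution in every subcube of $Q$.

The following proposition needs neither \eqref{eq:B} nor a reverse H\"older condition.

\begin{pro}\label{pro:approx}
Let $u\in\cV$, $f=H^{1/2}u$, and let $Q$ be a cube. Then $u=v+w$, where $v$ is a weak solution in $Q$, $w\in\cV_Q$, and
\[
\fint_Q|Lw|^2\le C(n)\,M(|f|^2)(x)\qquad\text{for all }x\in Q.
\]
\end{pro}

\begin{proof}
By the Riesz representation theorem there is $w\in\cV_Q$ with $\cQ(w,\psi)=\cQ(u,\psi)$ for all $\psi\in\cV_Q$. Thus $v=u-w$ is a weak solution in $Q$. Set $E=\cQ(w,w)^{1/2}=\|H^{1/2}w\|_2$. Taking $\psi=w$ and using \eqref{eq:form}, we get
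\begin{equation}\label{eq:energy}
E^2=\langle f,H^{1/2}w\rangle .
\end{equation}
By the spectral theorem,
\[
H^{1/2}w=\frac1{2\sqrt\pi}\lim_{\delta\to0}\int_\delta^\infty(w-e^{-tH}w)\,\frac{dt}{t^{3/2}}\qquad\text{in }L^2 .
\]
Fix $x\in Q$. Since $w$ vanishes outside $Q$, \eqref{eq:dom} shows that for almost every $y\notin2Q$,
\[
|H^{1/2}w(y)|\le C\int_0^\infty\big(e^{t\Delta}|w|\big)(y)\,\frac{dt}{t^{3/2}}
=C\int_Q\frac{|w(z)|\,dz}{|y-z|^{n+1}}\le\frac{C\|w\|_1}{|y-x|^{n+1}} .
\]
Moreover $\|w\|_1\le CR|Q|^{1/2}E$ by \eqref{eq:fried}. Splitting the integral in \eqref{eq:energy} into the parts inside and outside $2Q$, we obtain
\[
E^2\le E\|f\|_{L^2(2Q)}+CE|Q|^{1/2}\int_{\R^n\setminus2Q}\frac{R\,|f(y)|}{|y-x|^{n+1}}\,dy .
\]
The last integral is at most $CMf(x)$, as one sees by summing over dyadic annuli. Therefore $\|Lw\|_2\le E\le C|Q|^{1/2}M(|f|^2)(x)^{1/2}$.
\end{proof}

\section{Estimates for weak solutions}\label{sec:weak}

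In this section $2<s<\infty$ and $\frac1r=\frac1s+\frac1n$. We assume that $V\in RH_r$ and that \eqref{eq:B} holds. Constants depend only on $n$, $s$, $C_0$ and the $RH_r$ constant of $V$.

\begin{pro}\label{pro:RH}
If $v$ is a weak solution in $18Q$, then
\[
\|Lv\|_{s,Q}\le C\|Lv\|_{2,18Q}.
\]
\end{pro}

The proof uses two lemmas. The first is Kato's inequality \cite{K}, which we verify for our class of solutions.

\begin{lemm}\label{lem:kato}
If $v$ is a weak solution in $Q$ and $0\le\eta\in C_0^\infty(Q)$, then
\[
\int V|v|\,\eta\le\int|v|\,\Delta\eta .
\]
In particular, $|v|$ is subharmonic in $Q$.
\end{lemm}

\begin{proof}
For $\delta>0$ let $v_\delta=(|v|^2+\delta^2)^{1/2}$ and $\chi=\eta/v_\delta$. The chain rule gives $v_\delta\nabla v_\delta=\re(i\bar v\,Lv)$, so $|\nabla v_\delta|\le|Lv|$. It also gives $v_\delta\nabla\chi=\nabla\eta-\chi\nabla v_\delta$. The function $\psi=\chi v$ belongs to $\cV_Q$, because $|\psi|\le\eta$ and $L\psi=\chi Lv-iv\nabla\chi\in L^2$. We have
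\[
\re\big(Lv\cdot\overline{L\psi}\big)=\chi|Lv|^2+v_\delta\nabla v_\delta\cdot\nabla\chi
=\chi\big(|Lv|^2-|\nabla v_\delta|^2\big)+\nabla v_\delta\cdot\nabla\eta .
\]
The first term on the right is nonnegative, so $\re\cQ(v,\psi)=0$ implies
\[
\int V\frac{|v|^2}{v_\delta}\,\eta\le-\int\nabla v_\delta\cdot\nabla\eta=\int v_\delta\,\Delta\eta .
\]
Let $\delta\to0$.
\end{proof}

\begin{lemm}\label{lem:sup}
If $v$ is a weak solution in $3Q$, then
\[
\Big(\fint_QV\Big)\sup_Q|v|\le C\min\Big\{\frac1R\fint_{3Q}|Lv|,\ \frac1{R^2}\fint_{3Q}|v|\Big\}.
\]
\end{lemm}

\begin{proof}
Apply \eqref{eq:mvi} to $|v|$ with $\theta=1/t$, then H\"older's inequality and \eqref{eq:At}:
\[
\sup_Q|v|\le C\Big(\fint_{2Q}|v|^{1/t}\Big)^t\le C\Big(\fint_{2Q}V\Big)^{-1}\fint_{2Q}V|v| .
\]
Choose $0\le\eta\in C_0^\infty(3Q)$ with $\eta=1$ on $2Q$ and $R|\nabla\eta|+R^2|\Delta\eta|\le C$. By Lemma \ref{lem:kato},
\[
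\int_{2Q}V|v|\le\int|v|\,\Delta\eta=-\int\nabla|v|\cdot\nabla\eta .
\]
The middle expression gives the second bound. The last one, together with \eqref{eq:dia}, gives the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:RH}]
Set $m=\fint_{2Q}V$ and $N=\sup_{2Q}|v|$. The second bound of Lemma \ref{lem:sup} on $2Q$ gives $R^2mN\le C\sup_{6Q}|v|$. Since $m\le3^n\fint_{6Q}V$, the first bound on $6Q$ then gives
\begin{equation}\label{eq:lower}
Rm\,(1+R^2m)\,N\le CRm\sup_{6Q}|v|\le C\fint_{18Q}|Lv| .
\end{equation}

Take $\phi$ and $\bh$ from Lemma \ref{lem:gauge} on the cube $2Q$. By \eqref{eq:B} and doubling,
\begin{equation}\label{eq:h}
\|\bh\|_{s,2Q}+\|\bh\|_{2r,2Q}\le CRm .
\end{equation}
On $2Q$ the function $z=e^{-i\phi}v$ is bounded by $N$, and the product rule gives
\begin{equation}\label{eq:cov}
\tfrac1i\nabla z-\bh z=e^{-i\phi}Lv .
\end{equation}
Thus $z\in W^{1,2}(2Q)$. Likewise, if $\psi\in C_0^\infty(2Q)$, then $L(e^{i\phi}\psi)=e^{i\phi}(\frac1i\nabla\psi-\bh\psi)$, so $e^{i\phi}\psi\in\cV_{2Q}$. The relations $\cQ(v,e^{i\phi}\psi)=0$ say that $(\frac1i\nabla-\bh)^2z+Vz=0$ in the sense of distributions. As $\dv\bh=0$, we have $\bh\cdot\nabla z=\dv(\bh z)$, and the equation becomes
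\[
\Delta z=\dv(2i\bh z)+(|\bh|^2+V)z\qquad\text{in }2Q .
\]
By \eqref{eq:h} and $V\in RH_r$,
\[
\|\bh z\|_{s,2Q}+R\,\big\|(|\bh|^2+V)z\big\|_{r,2Q}\le CRm\,(1+R^2m)\,N .
\]
By \eqref{eq:cov}, $|Lv|$ and $|\nabla z|$ differ by at most $|\bh z|$. Lemma \ref{lem:lap} therefore yields
\[
\|Lv\|_{s,Q}\le C\|Lv\|_{2,2Q}+CRm\,(1+R^2m)\,N ,
\]
and \eqref{eq:lower} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Theorem \ref{th:small} gives \eqref{eq:Lp} for $1<p\le2$. Applied to $H^{1/2}f$, it also gives \eqref{eq:weak}.

Let us fix the exponents for $p>2$. If $q<n$, choose $q_1\in(q,n)$ with $V\in RH_{q_1}$, and set $s=q_1^*$ and $\epsilon=q_1^*-q^*$. If $q\ge n$, let $s$ be any finite number greater than $p$. In both cases, when $2<p<q^*+\epsilon$ we have $2<p<s$ and $V\in RH_r$ with $\frac1r=\frac1s+\frac1n$. So Proposition \ref{pro:RH} is available.

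We first prove that
\begin{equation}\label{eq:apriori}
\|Lu\|_p\le C\|H^{1/2}u\|_p,\qquad u\in\cV .
\end{equation}
Let $f=H^{1/2}u$ and $F=|Lu|^2\in L^1$. Given a cube $Q$, write $u=v+w$ by Proposition \ref{pro:approx} on $18Q$, and put $F_Q=2|Lv|^2$ and $G_Q=2|Lw|^2$. Then $F\le F_Q+G_Q$. For all $x,y\in Q$, Propositions \ref{pro:approx} and \ref{pro:RH} give
\[
\fint_QG_Q\le CM(|f|^2)(x)
\]
and
\[
\|F_Q\|_{s/2,Q}\le C\fint_{18Q}|Lv|^2\le C\fint_{18Q}\big(|Lu|^2+|Lw|^2\big)\le C\big(MF(x)+M(|f|^2)(y)\big).
\]
We apply Theorem \ref{th:goodlambda} with $\rho=p/2$, $\sigma=s/2$ and $G=CM(|f|^2)$. Together with the maximal theorem, it gives
\[
\|Lu\|_p^2\le C\|M(|f|^2)\|_{p/2}\le C\|f\|_p^2 ,
\]
which is \eqref{eq:apriori}.

Finally, let $f\in L^2\cap L^p$ and $f_t=f-e^{-tH}f$. The function $\lambda^{-1/2}(1-e^{-t\lambda})$ is bounded on $(0,\infty)$, so $f_t=H^{1/2}u_t$ for some $u_t\in\cV$. By \eqref{eq:apriori} and \eqref{eq:dom},
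\[
\|LH^{-1/2}f_t\|_p\le C\|f_t\|_p\le2C\|f\|_p .
\]
Since $H$ is injective, $f_t\to f$ in $L^2$ as $t\to\infty$, and hence $LH^{-1/2}f_t\to LH^{-1/2}f$ in $L^2$. Fatou's lemma along a subsequence gives \eqref{eq:Lp}.\qed

\begin{thebibliography}{ALLOR}

\bibitem[ALLOR]{ALLOR} D. Addona, V. Leone, L. Lorenzi, E. M. Ouhabaz, A. Rhandi, \emph{Maximal inequalities and Riesz transforms for vector-valued magnetic Schr\"odinger operators}, arXiv:2605.19438.

\bibitem[AB]{AB} P. Auscher, B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier 57 (2007), 1975--2013.

\bibitem[AC]{AC} P. Auscher, T. Coulhon, \emph{Riesz transform on manifolds and Poincar\'e inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 531--555.

\bibitem[AM]{AM} P. Auscher, J. M. Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I: General operator theory and weights}, Adv. Math. 212 (2007), 225--276.

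\bibitem[Be1]{Be1} B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for magnetic Schr\"odinger operators I}, arXiv:0905.0264.

\bibitem[Be2]{Be2} B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for magnetic Schr\"odinger operators II}, arXiv:0905.0265.

\bibitem[BF]{BF} F. Bernicot, D. Frey, \emph{Riesz transforms through reverse H\"older and Poincar\'e inequalities}, arXiv:1503.02508.

\bibitem[CP]{CP} L. A. Caffarelli, I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem[CJKS]{CJKS} T. Coulhon, R. Jiang, P. Koskela, A. Sikora, \emph{Gradient estimates for heat kernels and harmonic functions}, arXiv:1703.02152.

\bibitem[DOY]{DOY} X. T. Duong, E. M. Ouhabaz, L. Yan, \emph{Endpoint estimates for Riesz transforms of magnetic Schr\"odinger operators}, Ark. Mat. 44 (2006), 261--275.

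\bibitem[HL]{HL} Q. Han, F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., 2011.

\bibitem[I]{I} A. Iwatsuka, \emph{Magnetic Schr\"odinger operators with compact resolvent}, J. Math. Kyoto Univ. 26 (1986), 357--374.

\bibitem[K]{K} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem[LL]{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem[Ou]{Ou} E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators}, arXiv:2610.19469.

\bibitem[Sh1]{Sh1} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995), 513--546.

\bibitem[Sh2]{Sh2} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005), 173--197.

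\bibitem[Sik]{Sik} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. 247 (2004), 643--662.

\bibitem[Si]{Si} B. Simon, \emph{Maximal and minimal Schr\"odinger forms}, J. Operator Theory 1 (1979), 37--47.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
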